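# Moderate deviations for the largest eigenvalue of Wigner matrices: from the Tracy–Widom tail to one big jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic asymptotics of $\mathbb P(\lambda_1>2+tN^{-2/3})$ for real and complex Wigner matrices between the Tracy–Widom scale and the large deviation scale. For sub-Gaussian entries, the Tracy–Widom exponent $\frac{2\beta}3t^{3/2}$ is correct all the way to $t=o(N^{2/3})$. Previous universality results for this constant reached $t=O((\log N)^{2/3})$. For entries with stretched exponential tails of index $\alpha<2$, the exponent is $\min\{\frac{2\beta}3t^{3/2},c_*N^{\alpha/2}\}$, so there is a sharp transition at $t$ of order $N^{\alpha/3}$.

## 1. Introduction

Let $X$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) random matrix. Its *coordinates* $X_e$ are the diagonal entries and the entries above the diagonal, the latter split into real and imaginary parts when $\beta=2$. We call $X$ a *Wigner matrix* if:

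- the coordinates are independent and centred;
- the off-diagonal coordinates have variance $1/\beta$;
- $\mathbb E|X_e|^p\le C_p$ for every $p$, uniformly in $e$ and $N$.

The laws may depend on $e$ and $N$. Put $W=X/\sqrt N$, and write $\lambda_1$ for the largest eigenvalue.

The variable $N^{2/3}(\lambda_1(W)-2)$ converges to the Tracy–Widom law, whose right tail is $\exp(-(\frac{2\beta}3+o(1))t^{3/2})$. The moderate deviation problem asks for which sequences $t=t_N\to\infty$ one has
$$
\log\mathbb P\big(\lambda_1(W)>2+tN^{-2/3}\big)\sim-\frac{2\beta}{3}\,t^{3/2}.\tag{1}
$$

### Previous results

For Gaussian ensembles, exact formulas and tridiagonal models are available. See Ledoux and Rider [LR] and, for sharp constants, [PZ, BBBK]. For general Wigner matrices, the best results I know are the following.

- **Unspecified constants.** Feldheim and Sodin [FS] proved the upper bound $Ce^{-t^{3/2}/C}$ for symmetrically distributed sub-Gaussian entries.
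- **The logarithmic window.** Erdős and Xu [EX] proved the sharp upper bound for $t=O((\log N)^{2/3})$. Bao, Cipolloni, Erdős, Henheik and Kolupaiev [BCEHK, Proposition 2.1(a)] obtained (1) in the same window. These arguments use Green function comparison and treat polynomially small probabilities.
- **Large deviations, $t\asymp N^{2/3}$.** Sub-Gaussian entries are treated by Guionnet and Husson [GH], Augeri, Guionnet and Husson [AGH], and Cook, Ducatez and Guionnet [CDG]. The last paper shows that the rate function is the Gaussian one near $2$, which gives (1) at the extreme upper end of the range. For stretched exponential tails of index $\alpha<2$, Augeri [A] proved a large deviation principle at speed $N^{\alpha/2}$, with a rate function that jumps at $2$.

### New results

We close the gap between the last two regimes. No symmetry, moment matching or functional inequality is assumed.

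**Theorem 1 (universality).** *Let $0<\alpha\le2$, and let $X$ be a Wigner matrix with $\mathbb E\exp(|X_e|^\alpha/C_0)\le2$ for all $e$ and $N$. Then (1) holds whenever*
$$(\log N)^{2/3}\ll t\ll N^{\alpha/3}.$$
*Moreover, $N^{2/3}(\lambda_1(W)-2)/t$ satisfies the large deviation principle with speed $t^{3/2}$ and rate function $\frac{2\beta}3y^{3/2}$ for $y\ge0$ and $+\infty$ for $y<0$.*

In the setting of [BCEHK] (diagonal variance $2/\beta$, laws independent of $N$), their result and Theorem 1 together give (1) for every $1\ll t\ll N^{\alpha/3}$. For sub-Gaussian entries this is the entire moderate deviation range.

For $\alpha<2$ we also determine what happens beyond $N^{\alpha/3}$. Suppose the off-diagonal coordinates all have the law of a fixed variable $\omega$, and the diagonal ones that of a fixed variable $\omega'$. Suppose that, as $s\to\infty$,
$$
-s^{-\alpha}\log\mathbb P(\pm\omega>s)\to a_\pm,\qquad -s^{-\alpha}\log\mathbb P(\pm\omega'>s)\to a'_\pm,\tag{2}
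$$
where $a_\pm,a'_\pm\in(0,\infty]$ and $\min(a_+,a_-,a'_+)<\infty$. For a matrix $A$ of any finite size in the same symmetry class, put
$$I(A)=\sum_{e:\,A_e\ne0}a_e|A_e|^\alpha,$$
where $a_e$ is the constant in (2) corresponding to the position and sign of $A_e$. As in [A], define
$$c_*=\inf\{I(A):\lambda_1(A)\ge1\}\in(0,\infty).$$

**Theorem 2 (the transition).** *Assume (2) with $0<\alpha<2$. If $(\log N)^{2/3}\ll t\ll N^{2/3}$, then*
$$
-\log\mathbb P\big(\lambda_1(W)>2+tN^{-2/3}\big)\sim\min\Big\{\frac{2\beta}3t^{3/2},\;c_*N^{\alpha/2}\Big\}.
$$
*If $\alpha\le1$, then $c_*=\min(a_+,a_-,a'_+)$, the cost of a single large coordinate.*

For example, for a real matrix with Laplace entries of variance one, the Tracy–Widom tail holds up to $t=(9N/2)^{1/3}$. Beyond that point the probability stays at $e^{-(1+o(1))\sqrt{2N}}$.

### Method and credit

The plan comes from the work of Dyszewski, Gantert and Höfelsauer [DGH] on branching random walks with stretched exponential steps. They separate the big jumps, expand an exponential moment of the truncated steps to second order, and weigh the resulting Gaussian moderate deviation cost against the cost of a jump.

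Here the walk is the top of the spectrum as rows and columns are added one at a time. Write $\lambda_1=2+\delta^2y$, and let one unit of time consist of $N\delta$ rows. Heuristically,
$$dy=-\sqrt y\,d\tau+\sqrt{2/(\beta N\delta^3)}\,dB_\tau ,$$
whose stationary tail is $\exp(-\frac{2\beta}3N\delta^3y^{3/2})$. Two tools turn this into a proof:

1. a local semicircle law whose failure probability is negligible even compared with this tail (Section 3);
2. a soft maximum of the spectrum that removes the singular repulsion between eigenvalues (Section 5).

The first uses a discrete version of the method of characteristics; see, for example, [vSW]. The second is a variant of the barriers of [BSS, SV]. A Schur complement lower bound on the increments of $\lambda_1$ appears in [BCEHK]. Isolating a sparse matrix of large entries goes back to [BC, A].

## 2. Conventions and tools

Put $\delta^2=tN^{-2/3}$ and $K=N\delta^3=t^{3/2}$. We always assume
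$$\delta\to0,\qquad K/\log N\to\infty.\tag{3}$$
An event is *negligible* if, for every constant $\Theta$, its probability is at most $e^{-\Theta K}$ for large $N$. By (3), polynomial factors in $N$ are $e^{o(K)}$.

All inequalities are asserted for large $N$. Our statements hold for arbitrary sequences of matrices and parameters satisfying their hypotheses. By choosing a worst case for each $N$, they therefore hold uniformly. For a matrix, $\operatorname{Re}M=(M+M^*)/2$ and $\operatorname{Im}M=(M-M^*)/2i$.

We call $X$ *$L$-sub-Gaussian*, where $L=L_N\ge1$, if $\mathbb P(|X_e|>s)\le2e^{-s^2/L^2}$ for all $e$ and $s\ge0$. Sections 3–6 prove the following.

**Theorem 3.** *Assume (3). If $X$ is an $L$-sub-Gaussian Wigner matrix with $L\le\delta^{-1/40}$, then*
$$\log\mathbb P(\lambda_1(W)>2+\delta^2)\sim-\tfrac{2\beta}3K.$$

Let $X_{[n]}$ be the upper left $n\times n$ corner of $X$, and let $\mathcal F_n$ be the $\sigma$-field it generates. Write $\mathbb E_n$ and $\mathbb P_n$ for conditioning on $\mathcal F_n$. Put
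$$W_n=X_{[n]}/\sqrt n,\qquad G_n(z)=(z-W_n)^{-1},\qquad g_n(z)=\tfrac1n\operatorname{tr}G_n(z).$$
The corresponding transform of the semicircle law is $m(z)=(z-\sqrt{z^2-4})/2$. It satisfies
$$m+1/m=z,\qquad m(z)=1-\sqrt{z-2}+O(|z-2|)\quad(z\to2).\tag{4}$$

**Quadratic forms.** Let $\xi$ have independent centred entries of variance one with bounded moments, and let $M$ be deterministic. By [BS, Lemma B.26], for $p\ge2$,
$$\|\xi^*M\xi-\operatorname{tr}M\|_{L^p}\le C_p'\|M\|_{\rm HS}.\tag{5}$$
Now let the entries of $\xi$ be independent off-diagonal entries of $X$. If $M\succeq0$, $\operatorname{tr}M=1$, and $M$ is real when $\beta=1$, then direct expansion gives
$$\operatorname{Var}(\xi^*M\xi)=\tfrac2\beta\operatorname{tr}M^2+O(\max_jM_{jj}).\tag{6}$$
If $X$ is $L$-sub-Gaussian, the Hanson–Wright inequality [RV] gives, for every $M$,
$$\mathbb P(|\xi^*M\xi-\operatorname{tr}M|>s)\le C\exp\Big(-c\min\Big\{\frac{s^2}{L^4\|M\|_{\rm HS}^2},\frac s{L^2\|M\|}\Big\}\Big).\tag{7}$$

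**Adding a row.** Let $\hat H=\begin{pmatrix}H&x\\x^*&h\end{pmatrix}$ be Hermitian. Put $G=(z-H)^{-1}$ and $d(z)=z-h-x^*Gx$. Then $\det(z-\hat H)=d(z)\det(z-H)$, and differentiation gives
$$\operatorname{tr}(z-\hat H)^{-1}-\operatorname{tr}G=\frac{1+x^*G^2x}{d},\tag{8}$$
$$\operatorname{tr}(z-\hat H)^{-2}-\operatorname{tr}G^2=\frac{2x^*G^3x}{d}+\frac{(1+x^*G^2x)^2}{d^2}.\tag{9}$$
For $\operatorname{Im}z>0$ we have $\operatorname{Im}d=(1+\|Gx\|^2)\operatorname{Im}z$, so (8) has modulus at most $1/\operatorname{Im}z$. For real $v>\lambda_1(H)$, we have $v>\lambda_1(\hat H)$ if and only if $d(v)>0$.

## 3. A local law with negligible failure probability

In this section, fix $\gamma\in(0,1)$ and a compact subset $\mathcal Z$ of the open upper half-plane.

**Proposition 4.** *For any Wigner matrix, outside a negligible event,*
$$|g_N(z)-m(z)|\le\gamma\delta\qquad\text{for all }z\in2+\delta^2\mathcal Z.$$

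*Proof.* The functions involved are $N^2$-Lipschitz on this set. By a net argument it suffices to treat a single $z$, uniformly.

Put $m=m(z)$, $w=1/m$ and $q=\operatorname{Im}w$. By (4), $q\asymp\delta$ and $1-|m|^2\asymp\delta$. For $0\le n\le N$, define
$$H_n=X_{[n]}/\sqrt N,\qquad z_n=w+\frac nNm,\qquad \eta_n=\operatorname{Im}z_n=q\Big(1-\frac nN|m|^2\Big).$$
Thus $z_N=z$ and $\eta_n\ge c\delta^2$. Also,
$$\varepsilon_n:=\frac{\eta_n}{\eta_{n+1}}-1=\frac{q|m|^2}{N\eta_{n+1}}\asymp\frac1{N\delta+N-n}.$$
Consequently,
$$\sum_{n<N}\varepsilon_n\le C\log N,\qquad N\delta\sum_{n<N}\varepsilon_n^2\le C.\tag{10}$$
We follow the process
$$D_n=\operatorname{tr}(z_n-H_n)^{-1}-nm,\qquad V_n=\eta_nD_n,\qquad V_0=0.$$

*Claim.* On $\{|V_n|\le K\}$ we have $V_{n+1}=\nu_nV_n+R_n$, where $\nu_n$ is $\mathcal F_n$-measurable and
$$|\nu_n|\le1+CN\delta\varepsilon_n^2,\qquad|R_n|\le2,\qquad|\mathbb E_nR_n|+\mathbb E_n|R_n|^2\le C\varepsilon_n.\tag{11}$$

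To prove this, abbreviate $\eta=\eta_{n+1}$, $D=D_n$ and $\varepsilon=\varepsilon_n\asymp\delta/(N\eta)$. Note that $|D|/N\le C\delta$. Put
$$G_0=(z_n-H_n)^{-1},\qquad G=(z_{n+1}-H_n)^{-1},\qquad\chi=1+N^{-1}\operatorname{tr}G_0^2.$$
The identity $\|G_0\|_{\rm HS}^2=-\operatorname{Im}\operatorname{tr}G_0/\eta_n$ gives
$$|\chi|\le1+\frac{\|G_0\|_{\rm HS}^2}N=\frac{q-\operatorname{Im}D/N}{\eta_n}\le\frac{C\delta}\eta.\tag{12}$$
Since $G=G_0-\frac mNGG_0$ and $N\eta\to\infty$, it follows that
$$\operatorname{tr}G-\operatorname{tr}G_0=-m(\chi-1)+O(\varepsilon/\eta),\tag{13}$$
$$1+\frac{\operatorname{tr}G^2}N=\chi+O(\varepsilon/\eta),\qquad z_{n+1}-\frac{\operatorname{tr}G}N=w-\frac DN+O(\varepsilon).$$

Let $(x,h)$ be the last column of $H_{n+1}$, and set
$$\zeta_1=h+x^*Gx-\frac{\operatorname{tr}G}N,\qquad\zeta_2=\eta\Big(x^*G^2x-\frac{\operatorname{tr}G^2}N\Big).$$
Both variables are conditionally centred. By (5) and (12), $\mathbb E_n|\zeta_i|^2\le C\varepsilon$. By (8),
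$$J:=\eta\big[\operatorname{tr}(z_{n+1}-H_{n+1})^{-1}-\operatorname{tr}G\big]=\frac{\eta\chi+O(\varepsilon)+\zeta_2}{w-D/N+O(\varepsilon)-\zeta_1},\qquad|J|\le1.$$
Let $J_0=\eta\chi/(w-D/N)=O(\delta)$. There are bounded $\mathcal F_n$-measurable coefficients $c_1,c_2$ such that
$$J-J_0=c_1\zeta_1+c_2\zeta_2+O(\varepsilon+|\zeta_1|^2+|\zeta_2|^2),\qquad|J-J_0|\le C(\varepsilon+|\zeta_1|+|\zeta_2|).$$
For $|\zeta_1|\le1/4$ these estimates follow from Taylor's formula. For $|\zeta_1|>1/4$ they follow from $|J|\le1$.

By (13), $V_{n+1}=\eta D-\eta m\chi+J+O(\varepsilon)$. Hence $V_{n+1}=\nu_nV_n+R_n$ with
$$R_n=J-J_0+O(\varepsilon),\qquad\nu_n=\frac1{1+\varepsilon}\Big(1+\frac{\chi}{Nw(w-D/N)}\Big).$$
The bounds on $R_n$ follow. For $\nu_n$, the exact expression in (12) gives
$$\Big|\frac\chi{Nw(w-D/N)}\Big|\le\varepsilon\Big(1+\frac{C|D|}{N\delta}\Big),\qquad\frac{|D|}{N\delta}\le\frac{\delta^2}\eta\le CN\delta\varepsilon.$$
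This proves the claim.

Let $\pi_n=\prod_{k<n}(1+CN\delta\varepsilon_k^2)$. By (10), $1\le\pi_n\le C'$. Fix $\Theta>0$ and put $F(v)=\exp(\Theta\sqrt{1+|v|^2})$ for $v\in\mathbb C$. This function increases with $|v|$. Its first and second derivatives within distance $2$ of $v$ are bounded by $C_\Theta F(v)$. Taylor's formula and (11) therefore give, on $\{|V_n|\le K\}$,
$$\mathbb E_nF(V_{n+1}/\pi_{n+1})\le(1+C_\Theta\varepsilon_n)F(V_n/\pi_n).$$
Stop when $|V_n|$ first exceeds $\gamma'K$, where $\gamma'\in(0,1)$ is fixed. Using (10), we obtain
$$\mathbb P\big(\max_n|V_n|>\gamma'K\big)\le N^{C_\Theta}e^{-\Theta\gamma'K/C'}.$$
Since $\Theta$ is arbitrary and $K\gg\log N$, this event is negligible. Outside it, $|g_N(z)-m|=|V_N|/(N\eta_N)\le C\gamma'\delta$. Take $\gamma'$ small. ∎

**Lemma 5.** *Let $X$ be $L$-sub-Gaussian with $L\le\delta^{-1/8}$, and let $U$ be a deterministic set of at most $2K$ indices. Outside a negligible event, uniformly in $U$,*
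$$\|G_N(z)_{UU}-\mathrm{Id}\|\le\gamma\qquad\text{for all }z\in2+\delta^2\mathcal Z.$$

*Proof.* Again it suffices to fix $z$. Let $G'=(z-W_{U^cU^c})^{-1}$ and $\Gamma=W_{U^cU}$. Then
$$(G_N(z)_{UU})^{-1}=z-W_{UU}-\Gamma^*G'\Gamma.$$
By (8), $|\operatorname{tr}G'-\operatorname{tr}G_N|\le|U|/\operatorname{Im}z\le CN\delta$. Proposition 4 thus gives $|N^{-1}\operatorname{tr}G'-1|\le C\delta$ outside a negligible event. Condition on a minor with this property. Then
$$\|G'/N\|_{\rm HS}^2\le\frac C{N\delta},\qquad\|G'/N\|\le\frac C{N\delta^2}.$$

Let $v$ be a unit vector, real if $\beta=1$. Then $v^*\Gamma^*G'\Gamma v$ is a quadratic form in the entries of $\sqrt N\,\Gamma$. Its matrix is the tensor product of $G'/N$ with a rank-one projection. By (7) and the sub-Gaussian bound for the linear form $v^*W_{UU}v$, for fixed $\gamma'>0$,
$$\mathbb P\big(|v^*(z-W_{UU}-\Gamma^*G'\Gamma)v-1|>\gamma'\ \big|\ G'\big)\le Ce^{-cN\delta^{9/4}}.$$
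Since $N\delta^{9/4}\gg K$, this remains negligible after a union bound over a $1/4$-net of size $9^{2|U|}=e^{O(K)}$. Treating real and imaginary parts separately gives $\|(G_N(z)_{UU})^{-1}-\mathrm{Id}\|\le4\gamma'$. Take $\gamma'$ small. ∎

## 4. Good events

Assume that $X$ is $L$-sub-Gaussian with $L\le\delta^{-1/8}$. For $\rho>0$, let $\Omega_n\in\mathcal F_n$ be the event that, for all real $E$ with $|E-2|\le6\delta^2$,
$$\big|g_n(E+i\rho^2)-1+\sqrt{E-2}\big|\le3\rho,\qquad\max_j|G_n(E+i\rho^2)_{jj}|\le2.\tag{14}$$
Here $\sqrt{E-2}=i\sqrt{2-E}$ if $E<2$.

Note that $|\sqrt{E-2+i\rho^2}-\sqrt{E-2}|\le\rho$. If $\rho=\delta/k$ with $k$ fixed, then (4), Proposition 4 and Lemma 5 show that
$$\bigcup_{N/2\le n\le N}\Omega_n^c\quad\text{is negligible.}\tag{15}$$
By a diagonal argument, (15) remains true if $k=k_N\to\infty$ sufficiently slowly. Fix such a choice, slow enough that
$$\delta^2\ll\rho\ll\delta,\qquad N\rho^3\to\infty.\tag{16}$$

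**Lemma 6.** *On $\Omega_n$ we have $\lambda_1(W_n)>2-800\rho^2$. If also $\lambda_1(W_n)\le E\le2+6\delta^2$, then the eigenvalues $\lambda_i$ of $W_n$ satisfy*
$$\frac1n\sum_i\frac1{(E-\lambda_i)^2+\rho^4}\le\frac{32}\rho,\tag{17}$$
*and every unit eigenvector $v$ with eigenvalue within $\rho^2$ of $E$ satisfies $\|v\|_\infty^2\le4\rho^2$.*

*Proof.* Suppose $\lambda_1\le2-800\rho^2$, and put $E_0=2-400\rho^2$. Then $2-\lambda_i\le2(E_0-\lambda_i)$ for all $i$. By (14),
$$17\rho\le|\operatorname{Im}g_n(E_0+i\rho^2)|\le4|\operatorname{Im}g_n(2+i\rho^2)|\le12\rho,$$
a contradiction. For $E\ge\lambda_1$, (14) now gives $|\operatorname{Im}g_n(E+i\rho^2)|\le(\sqrt{800}+3)\rho$, which implies (17). Finally, $|v(j)|^2/(2\rho^2)\le|\operatorname{Im}G_n(E+i\rho^2)_{jj}|\le2$. ∎

The first assertion uses only the trace condition in (14), and hence only Proposition 4. Thus, for every Wigner matrix and every fixed $\gamma>0$,
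$$\{\lambda_1(W)<2-\gamma\delta^2\}\quad\text{is negligible.}\tag{18}$$

In the next two sections we write
$$\hat W=\frac{X_{[n+1]}}{\sqrt n}=\begin{pmatrix}W_n&x\\x^*&h\end{pmatrix},\qquad d(v)=v-h-x^*G_n(v)x.$$

## 5. The upper bound in Theorem 3

Sections 5.1 and 5.2 use only $L\le\delta^{-1/8}$.

### 5.1 A soft maximum and its increments

Put $b=100/\rho$. Let $u_n$ be the unique $u>\lambda_1(W_n)$ such that
$$\tfrac1n\operatorname{tr}G_n(u)^2=b,$$
and put $Y_n=(u_n-2)/\delta^2$. On $\Omega_n$,
$$\lambda_1(W_n)\le2+4\delta^2\quad\Longrightarrow\quad Y_n\le5.\tag{19}$$
Indeed, at $E=2+5\delta^2$ we then have $E-\lambda_i\ge\rho^2$ for all $i$, so (17) gives $\frac1n\operatorname{tr}G_n(E)^2\le64/\rho<b$.

For the rest of this subsection, fix $N/2\le n<N$ and work on $\Omega_n\cap\{Y_n\le5\}$. Write
$$u=u_n,\quad Y=Y_n,\quad G=G_n(u),\quad b_3(v)=\tfrac1n\operatorname{tr}G_n(v)^3,\quad b_3=b_3(u).$$

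**Lemma 7.** *We have*
$$g_n(u)=1-\delta\sqrt{Y_+}+O(\rho),\qquad b^2\le240\rho\,b_3,\qquad\max_j\frac{(G^3)_{jj}}{\operatorname{tr}G^3}=o(1).$$

*Proof.* Let $r_i=u-\lambda_i$ and $\vartheta_i=\rho^4/(r_i^2+\rho^4)\in[0,1]$. Write $\langle\cdot\rangle$ for the average over $i$. By (17), $\langle\vartheta\rangle\le32\rho^3$, so
$$0\le g_n(u)-\operatorname{Re}g_n(u+i\rho^2)=\langle\vartheta/r\rangle\le\sqrt{b\langle\vartheta\rangle}\le60\rho.$$
Together with (14), this proves the first claim.

Next, $\langle\vartheta/r^2\rangle=b-\langle(r^2+\rho^4)^{-1}\rangle\ge b/2$. By Cauchy–Schwarz,
$$b^2/4\le\langle\vartheta/r\rangle\langle\vartheta/r^3\rangle\le60\rho b_3.$$

Finally, $(G^3)_{jj}/\operatorname{tr}G^3=\sum_ip_i|v_i(j)|^2$, where the $v_i$ are orthonormal eigenvectors and the weights $p_i=r_i^{-3}/(nb_3)$ sum to one. If $r_i\le\rho^2$, then $|v_i(j)|^2\le4\rho^2$. Otherwise $p_i\le C/(n\rho^3)$, by the second claim. The sum is therefore at most $4\rho^2+C/(n\rho^3)=o(1)$. ∎

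The number $\hat u=\sqrt{1+1/n}\,u_{n+1}$ is the solution above $\lambda_1(\hat W)$ of $\frac1n\operatorname{tr}(\hat u-\hat W)^{-2}=b$. Define the step $S=n(\hat u-u)$, which is nonnegative by (9). Since $2-800\rho^2<u\le2+5\delta^2$,
$$Y_{n+1}-Y\le\frac{S-1+O(\delta^2)}{n\delta^2},\qquad\text{and}\qquad Y_{n+1}\le5\ \Longrightarrow\ S\le6n\delta^2.\tag{20}$$

Define
$$Q=\frac{x^*G^3x}{b_3},\qquad Z=1+Q+\frac{x^*G^2x}b+\frac{|h+x^*Gx-g_n(u)|}\rho.$$
We have $\|G/n\|_{\rm HS}=\sqrt{b/n}=o(\rho)$ by (16). Hence (5), (6) and Lemma 7 give
$$\mathbb E_nQ=1,\qquad\operatorname{Var}_nQ\le2/\beta+o(1),\qquad\mathbb E_nZ^p=O(1)\ \text{ for each }p.\tag{21}$$

**Lemma 8.** *There are constants $C_1,C,c>0$ such that:*

*(a) if $Z\le\delta^{-1/4}$, then $S\le(1-\delta\sqrt{Y_+})Q+C_1\rho Z^2$;*

*(b) $\mathbb P_n(S>s)\le Ce^{-cs/L^4}$ for $60\le s\le6n\delta^2$.*

*Proof.* For $s\ge0$, put $v=u+s/n$. By convexity, $\operatorname{tr}G^2-\operatorname{tr}G_n(v)^2\ge2sb_3(v)$. By (9), we therefore have $S\le s$ provided that
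$$d(v)>0\quad\text{and}\quad\frac{x^*G_n(v)^3x}{d(v)}+\frac{(1+x^*G_n(v)^2x)^2}{2d(v)^2}\le s\,b_3(v).\tag{22}$$

(a) Let $s$ be the claimed bound. For any fixed $C_1$ we have $s\le2Z$ for large $N$. Since $d$ is increasing, Lemma 7 gives
$$d(v)\ge d(u)\ge1+\delta\sqrt{Y_+}-C\rho Z.$$
Also $G_n(v)^k\preceq G^k$ and $1+x^*G^2x\le bZ$. Using $b^2\le240\rho b_3$, the left side of the second inequality in (22) is at most
$$b_3\big[(1-\delta\sqrt{Y_+})Q+C\rho Z^2\big].$$
On the other hand,
$$b_3(v)\ge b_3(1-3s\|G\|/n)\ge b_3(1-\rho Z).$$
The constants $C$ do not depend on $C_1$, so (22) holds when $C_1$ is large enough.

(b) We have $0\le g_n(u)-g_n(v)\le6\delta^2b=o(1)$. Thus $g_n(v)=1+o(1)$, and $b_3(v)\ge g_n(v)^3\ge1/2$. Put $P=x^*G_n(v)^3x$, and suppose that
$$|h|\le\tfrac14,\qquad x^*G_n(v)x\le\tfrac54,\qquad P\le s\,b_3(v)/30.\tag{23}$$
Then $d(v)\ge1/3$, and Cauchy–Schwarz gives $(x^*G_n(v)^2x)^2\le\frac54P$. The left side in (22) is at most $9+15P\le sb_3(v)$, so $S\le s$.

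Each condition in (23) fails with probability at most $Ce^{-cs/L^4}$. For the first, use $s\le n$. For the second, apply (7) with $\|G_n(v)/n\|\le1/s$ and $\|G_n(v)/n\|_{\rm HS}^2\le2/s$. For the third, apply (7) to the positive matrix $G_n(v)^3/\operatorname{tr}G_n(v)^3$, which has trace one. ∎

### 5.2 The exponential moment

**Proposition 9.** *For each $0<\kappa<2\beta/3$ there is $T=T(\kappa)$ such that, if (3) holds and $L\le\delta^{-1/8}$, then*
$$\mathbb P(\lambda_1(W_N)>2+\delta^2)\le e^{-\kappa K}+N\max_{N(1-T\delta)\le n\le N}\mathbb P(\lambda_1(W_n)>2+4\delta^2).$$

*Proof.* Fix $\gamma\in(0,1/2)$. Put $T=100/\gamma^2$ and $n_0=N-\lfloor TN\delta\rfloor$. Define $\varphi$ by
$$\varphi(0)=0,\qquad\varphi'(y)=(1-\gamma)\sqrt{\min\{\max\{y,\gamma\},5\}}.$$
Its derivative is positive, bounded and Lipschitz. Put
$$\mathcal A_n=\bigcap_{k=n_0}^n\big(\Omega_k\cap\{Y_k\le5\}\big),\qquad\Xi=\beta K\big(\varphi(Y_{n+1})-\varphi(Y_n)\big).$$
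Work on $\mathcal A_n$, and write
$$\theta=\beta\varphi'(Y)\delta N/n,\qquad Q'=(1-\delta\sqrt{Y_+})Q-1.$$

If $Z\le\delta^{-1/4}$, then (20), Lemma 8(a) and Taylor's formula give
$$\Xi\le\theta Q'+C(\delta\rho+\delta^2/K)Z^2.$$
Hence, on this event,
$$e^\Xi\le1+\theta Q'+\tfrac12\theta^2Q'^2+o(\delta^2)Z^2.$$

In all cases $\Xi\le C\delta S$. Split according to whether $S\le1/\delta$. By (20), (21), Lemma 8(b) and $L^4\le\delta^{-1/2}$,
$$\mathbb E_n\big[e^\Xi;\ Z>\delta^{-1/4},\ Y_{n+1}\le5\big]\le C\,\mathbb P_n(Z>\delta^{-1/4})+Ce^{-c/\sqrt\delta}=o(\delta^2).$$
Combining these estimates and using (21) again,
$$\mathbb E_n[e^\Xi;\mathcal A_{n+1}]\le1+\beta\delta^2\varphi'(Y)\big(\varphi'(Y)-\sqrt{Y_+}\big)+o(\delta^2).\tag{24}$$

For $\gamma\le Y\le5$, the right side of (24) is at most $e^{-\gamma^2\delta^2/4}$. For $Y<\gamma$ it is at most $2$, and $\varphi(Y)\le\gamma$. So $\Phi_n=\mathbb E[e^{\beta K\varphi(Y_n)};\mathcal A_n]$ satisfies
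$$\Phi_{n+1}\le e^{-\gamma^2\delta^2/4}\Phi_n+2e^{\beta\gamma K},\qquad\Phi_{n_0}\le e^{\beta K\varphi(5)}\le e^{24K}.$$
Our choice of $T$ gives $\Phi_N\le1+2Ne^{\beta\gamma K}$. Since $u_N>\lambda_1(W_N)$ and $\varphi(1)\ge\frac23(1-\gamma)$, Markov's inequality yields
$$\mathbb P\big(\lambda_1(W_N)>2+\delta^2,\ \mathcal A_N\big)\le\exp\big(-\beta K(\tfrac23-2\gamma-o(1))\big).$$
Choose $\gamma$ small in terms of $\kappa$, and bound $\mathbb P(\mathcal A_N^c)$ using (15) and (19). ∎

### 5.3 Iteration over scales

To end the iteration we need a crude estimate.

**Lemma 10.** *Let $X$ be $L$-sub-Gaussian, let $0<\epsilon\le1$, and suppose $r:=\epsilon/L\ge N^{-1/4}$. Then*
$$\mathbb P(\|W\|>2+\epsilon)\le2e^{-cNr^3}.$$

*Proof.* We use two known bounds.

First, $\mathbb E\|W\|\le2+N^{-1/3}$. Indeed, for unit diagonal variances, rigidity [EYY, BK] gives $\|W\|\le2+N^{-1/2}$ outside an event of probability smaller than every power of $N$. Replacing the diagonal changes the expected norm by at most $N^{-1/2+o(1)}$.

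Second, suppose a Hermitian matrix has independent coordinates, each either zero or standard Gaussian, with at most $k$ nonzero coordinates per row. Then its expected norm is at most $C(\sqrt k+\sqrt{\log N})$ [BvH].

Let $\mathsf g$ be standard Gaussian, and choose $C_2$ with $2e^{-2s^2}\le C_2\mathbb P(|\mathsf g|>s)$ for all $s\ge0$. Put $p=c_0r^2$, with $c_0$ a small constant. Define $\ell$ by $C_2e^{-\ell^2/2L^2}=p$, so that $\ell^2\le CL^2/r$. The variables $X'_e=X_e\mathbf 1_{|X_e|>\ell}$ satisfy
$$\mathbb P(|X'_e|>s)\le2e^{-\ell^2/2L^2}e^{-s^2/2L^2}\le p\,\mathbb P(2L|\mathsf g|>s).$$
Let $B=X'-\mathbb EX'$. Let $\Lambda$ have independent coordinates, each the product of a Bernoulli($p$) variable and an independent standard Gaussian. Symmetrization and the contraction principle [LT] give
$$\mathbb E\big(\|B\|-\epsilon\sqrt N/8\big)_+\le4L\,\mathbb E\big(\|\Lambda\|-r\sqrt N/32\big)_+.\tag{25}$$

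Outside an event of probability $Ne^{-cpN}$, every row of $\Lambda$ has at most $4pN$ nonzero coordinates. Given such a Bernoulli pattern, the mean of $\|\Lambda\|$ is at most $r\sqrt N/64$ if $c_0$ is small. Given any pattern, it is at most $2N$. Gaussian concentration now bounds (25) by $CLN^2e^{-cr^2N}\le e^{-c'r^2N}$. Therefore
$$\mathbb E\|B\|\le\epsilon\sqrt N/4,\qquad\mathbb P(\|B\|>\epsilon\sqrt N/4)\le e^{-c'r^2N}.$$

The matrix $X-B$ has independent coordinates bounded by $2\ell$, and $\mathbb E\|X-B\|\le(2+\epsilon/2)\sqrt N$. Talagrand's inequality for convex Lipschitz functions [BLM, Theorem 6.10] gives
$$\mathbb P\big(\|X-B\|>(2+3\epsilon/4)\sqrt N\big)\le e^{-c\epsilon^2N/\ell^2}\le e^{-cNr^3}.\qquad∎$$

*Proof of the upper bound in Theorem 3.* Fix $0<\kappa<2\beta/3$, and take $T$ from Proposition 9. Put $\delta_j=2^j\delta$, and let $j_*$ be the first index with $\delta_{j_*}\ge\delta^{1/4}$. Define
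$$p_j=\max_{N(1-T\delta_j)\le n\le N}\mathbb P(\lambda_1(W_n)>2+\delta_j^2).$$
For $j<j_*$ we have $L\le\delta^{-1/40}\le\delta_j^{-1/8}$. Proposition 9 thus gives, uniformly in $j<j_*$,
$$p_j\le e^{-(\kappa-o(1))8^jK}+Np_{j+1}.$$
Lemma 10 applies with $\epsilon=\delta^{1/2}$, because $\delta\ge N^{-1/3}$. It gives $p_{j_*}\le e^{-K/\delta}$. Since $j_*=O(\log(1/\delta))$ and $\log N=o(K)$,
$$p_0\le\sum_{j<j_*}N^je^{-(\kappa-o(1))8^jK}+N^{j_*}e^{-K/\delta}\le e^{-(\kappa-o(1))K}.$$
Let $\kappa\uparrow2\beta/3$. ∎

## 6. The lower bound in Theorem 3

Here we follow $y_n=(\lambda_1(W_n)-2)/\delta^2$ itself.

**One step.** Work on $\Omega_n\cap\{y_n\le3\}$. Let $\lambda=\lambda_1(W_n)$, with unit eigenvector $v_1$. Put
$$E=\lambda+\rho^2,\qquad M=\operatorname{Re}G_n(E+i\rho^2)-\frac{v_1v_1^*}{2\rho^2},$$
$$Q=n|v_1^*x|^2,\qquad\zeta=h+x^*Mx-\tfrac1n\operatorname{tr}M.$$
By (14) and (16),
$$\tfrac1n\operatorname{tr}M\ge1-\delta\sqrt{(y_n)_+}-5\rho.$$
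By (5) and (17), every conditional $L^p$ norm of $\zeta$ is $O(\rho)$. By (5), (6) and Lemma 6, $Q$ has bounded conditional moments, mean $1$, and variance $2/\beta+o(1)$.

Let $s=n(\lambda_1(\hat W)-\lambda)\ge0$. If $s<s'\le n\rho^2$, then $d(\lambda+s'/n)>0$. The spectral decomposition also gives $x^*G_n(\lambda+s'/n)x\ge Q/s'+x^*Mx$. Hence
$$Q/s'\le E-h-x^*Mx\le1+\delta\sqrt{(y_n)_+}+6\rho+|\zeta|.$$
Let $s'\downarrow s$ when $s<n\rho^2$. Since $n\rho^2\ge\delta^{-1/2}$, in all cases we obtain
$$s\ge\sigma_n:=\min\Big\{\delta^{-1/2},\ \frac Q{1+\delta\sqrt{(y_n)_+}+6\rho+|\zeta|}\Big\}.$$
The moment bounds above give
$$\mathbb E_n\sigma_n=1-\delta\sqrt{(y_n)_+}+o(\delta),\qquad\operatorname{Var}_n\sigma_n=2/\beta+o(1).\tag{26}$$
Since $W_{n+1}=\sqrt{n/(n+1)}\,\hat W$, we also have
$$y_{n+1}-y_n\ge\frac{\sigma_n-1-C\delta^2}{n\delta^2}.\tag{27}$$

**The tilt.** Fix $T\in(2,3)$. Put
$$n_0=N-\lfloor TN\delta\rfloor,\qquad\tau_n=\frac{n-n_0}{N\delta},\qquad f_n=\frac{\tau_n^2}4,\qquad\theta_n=\frac{\beta\delta\tau_n}2.$$
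Call a step $n\in[n_0,N)$ *active* if $\Omega_n$ holds and $y_n\le f_n$. This condition is $\mathcal F_n$-measurable. Define a probability measure by
$$\frac{d\tilde{\mathbb P}}{d\mathbb P}=\prod_{n\text{ active}}\frac{e^{\theta_n\sigma_n}}{\mathbb E_ne^{\theta_n\sigma_n}}.$$

At an active step, let $\psi(\theta)=\log\mathbb E_ne^{\theta\sigma_n}$. For $0\le\theta\le\theta_n$ we have $\theta\sigma_n=O(\sqrt\delta)$, so $\psi''(\theta)=2/\beta+o(1)$. Using (26) and $\sqrt{(y_n)_+}\le\tau_n/2$,
$$\tilde{\mathbb E}_n\sigma_n=\psi'(\theta_n)\ge1+\delta\tau_n/2-o(\delta).\tag{28}$$
The relative entropy of this step is
$$\theta_n\psi'(\theta_n)-\psi(\theta_n)=\beta\delta^2\tau_n^2/4+o(\delta^2).$$
Summing, the relative entropy $\mathcal H$ of $\tilde{\mathbb P}$ with respect to $\mathbb P$ is at most $(\beta T^3/12+o(1))K$. For any event $\mathcal E$, the standard entropy inequality states that
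$$\tilde{\mathbb P}(\mathcal E)\log\frac1{\mathbb P(\mathcal E)}\le\mathcal H+\log2.\tag{29}$$
By (15) and (29), all the events $\Omega_n$, $n_0\le n\le N$, hold with $\tilde{\mathbb P}$-probability tending to one.

**The tilted process reaches the target.** Let $\mathcal M$ be the $\tilde{\mathbb P}$-martingale started from zero at time $n_0$, with increment $(\sigma_n-\tilde{\mathbb E}_n\sigma_n)/(n\delta^2)$ at active steps and zero otherwise. Its final variance is at most $CN\delta/(N\delta^2)^2=C/K$. By Doob's inequality, $\max_n|\mathcal M_n|\to0$ in $\tilde{\mathbb P}$-probability. At active steps, (27) and (28) give
$$y_{n+1}-y_n\ge f_{n+1}-f_n+\mathcal M_{n+1}-\mathcal M_n-o(1/(N\delta)).\tag{30}$$

Suppose that all the $\Omega_n$ hold and $y_N\le f_N$. Let $k\ge n_0$ be the smallest index such that $y_n\le f_n$ for all $k\le n\le N$. Then $y_k\ge f_k-o(1)$. For $k=n_0$, this follows from Lemma 6. For $k>n_0$, it follows from $y_{k-1}>f_{k-1}$ and the interlacing bound $\lambda_1(W_k)\ge\sqrt{1-1/k}\,\lambda_1(W_{k-1})$.

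All steps from $k$ onwards are active. Summing (30) gives
$$y_N\ge f_N-2\max_n|\mathcal M_n|-o(1).$$
This is trivially true also when $y_N>f_N$. Since $f_N\to T^2/4>1$, we conclude that $\tilde{\mathbb P}(y_N>1)\to1$. By (29),
$$\log\mathbb P(y_N>1)\ge-(\beta T^3/12+o(1))K.$$
Letting $T\downarrow2$ completes the proof of Theorem 3. ∎

## 7. Big jumps

The next proposition shows that large entries affect the exponent only when, on their own, they form a matrix with top eigenvalue at least about $\sqrt N$.

**Proposition 11.** *Let $X$ be any Wigner matrix. Assume (3), and that $\delta\le N^{-c}$ for some $c>0$. Put $\ell=\delta^{-1/50}$, and let $B$ have coordinates $B_e=X_e\mathbf 1_{|X_e|>\ell}$. For every fixed $\gamma\in(0,1)$,*
$$e^{-(2\beta/3+o(1))K}\le\mathbb P(\lambda_1(W)>2+\delta^2)\le e^{-(2\beta/3-o(1))K}+\mathbb P\big(\lambda_1(B)>(1-\gamma)\sqrt N\big).$$

*Proof.* By the moment assumption, $\max_e\mathbb P(|X_e|>\ell)$ is smaller than every power of $N$. Thus $\mathbb P(B=0)\to1$. Also, $B$ has more than $K$ nonzero coordinates with probability at most $N^{-K}$, which is negligible.

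Form $A$ from $X$ by replacing each coordinate with $|X_e|>\ell$ by an independent sample from its law conditioned on $|X_e|\le\ell$. Then $A$ is independent of $B$. Centre the coordinates of $A$, and rescale the off-diagonal ones to have variance $1/\beta$. This gives a Wigner matrix $X^\circ$ with $\|X^\circ-A\|\le N^{-2}$.

The coordinates of $X^\circ$ are bounded by $2\ell$, so it is $3\ell$-sub-Gaussian. Hence Theorem 3 and Lemma 5 apply to $W^\circ=X^\circ/\sqrt N$ at every scale comparable to $\delta$. The lower bound follows by restricting to $\{B=0\}$, where $X=A$.

For the upper bound, fix $0<\gamma'\le\gamma/3$. Condition on a value of $B$ that has at most $K$ nonzero coordinates and satisfies $\lambda_1(B)\le(1-\gamma)\sqrt N$. Let $U$ be the set of its nonzero rows, so $|U|\le2K$, and let $\Pi$ be the coordinate projection onto $U$. The matrix $X-A-B$ is supported on $U\times U$ and has norm at most $\ell\sqrt{2K}=o(\sqrt N)$. Therefore
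$$W\preceq W^\circ+(1-2\gamma')\Pi+N^{-2}\mathrm{Id}.\tag{31}$$

Put $E=2+(1-\gamma')\delta^2$ and $\eta=\gamma'\delta^2$, and let $G^\circ$ be the resolvent of $W^\circ$. By Theorem 3 and Lemma 5, the inequalities
$$\lambda_1(W^\circ)\le E-\eta,\qquad\|G^\circ(E+i\eta)_{UU}-\mathrm{Id}\|\le\gamma'$$
both hold outside an event of probability $\exp(-(\frac{2\beta}3(1-2\gamma')^{3/2}-o(1))K)$. Assume that they hold. Since $1/r\le(r+\eta)/(r^2+\eta^2)$ for $r\ge\eta$,
$$G^\circ(E)\preceq\operatorname{Re}G^\circ(E+i\eta)-\operatorname{Im}G^\circ(E+i\eta).$$
Thus $\|G^\circ(E)_{UU}\|\le1+2\gamma'$. Because $(1-2\gamma')(1+2\gamma')<1$, the matrix $E-W^\circ-(1-2\gamma')\Pi$ is positive definite. By (31), $\lambda_1(W)<2+\delta^2$. Let $\gamma'\downarrow0$. ∎

We will use that, for $0<\alpha\le2$ and any Hermitian matrix $B$,
$$\|B\|^\alpha\le\|B\|_{\rm HS}^\alpha\le2\sum_e|B_e|^\alpha.\tag{32}$$
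In particular, this shows that $c_*>0$.

### Proof of Theorem 1

For $\alpha=2$, (1) is Theorem 3 with constant $L$.

For $\alpha<2$ we have $K=o(N^{\alpha/2})$, so Proposition 11 applies. By independence,
$$\mathbb E\exp\Big(\frac1{2C_0}\sum_e|B_e|^\alpha\Big)\le\big(1+2e^{-\ell^\alpha/2C_0}\big)^{N^2}\le2.$$
By (32), $\mathbb P(\lambda_1(B)>\sqrt N/2)\le2e^{-cN^{\alpha/2}}$, which is negligible. This proves (1).

Apply (1) to $yt$ for each fixed $y>0$. The resulting tail rate $\frac{2\beta}3y^{3/2}$ is continuous, strictly increasing and unbounded. The left tail is negligible by (18). These facts give the large deviation principle. ∎

### Proof of Theorem 2

Put $t'=\min\{t,N^{(\alpha+2)/6}\}$. Since $\alpha/3<(\alpha+2)/6<2/3$, Proposition 11 applies to $t'$. Moreover, replacing $t$ by $t'$ does not change the minimum in the theorem for large $N$.

**Upper bound.** By monotonicity we may take $t=t'$. Write $B=B'+B''$, where $B''$ contains the coordinates whose position and sign have an infinite constant in (2). Fix $\gamma\in(0,1/2)$ and $\Theta>0$. By (2) and independence,
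$$\mathbb E\exp\Big((1-\gamma)I(B')+\Theta\sum_e|B''_e|^\alpha\Big)\le(1+e^{-c\ell^\alpha})^{N^2}\le2.$$
If $\lambda_1(B)>(1-\gamma)\sqrt N$, then either $\|B''\|>\gamma\sqrt N$ or $\lambda_1(B')>(1-2\gamma)\sqrt N$. In the second case, homogeneity gives $I(B')\ge c_*(1-2\gamma)^\alpha N^{\alpha/2}$. Using (32) in the first case and taking $\Theta$ large,
$$\mathbb P\big(\lambda_1(B)>(1-\gamma)\sqrt N\big)\le4\exp\big(-(1-\gamma)(1-2\gamma)^\alpha c_*N^{\alpha/2}\big).$$
Insert this into Proposition 11 and let $\gamma\downarrow0$.

**Lower bound.** When $t=t'$, Proposition 11 supplies the bound $e^{-(2\beta/3+o(1))K}$. When $t\ne t'$, the minimum in the theorem is $c_*N^{\alpha/2}$. It therefore remains to show that, whenever $\delta\to0$,
$$\mathbb P(\lambda_1(W)>2+\delta^2)\ge e^{-(c_*+o(1))N^{\alpha/2}}.\tag{33}$$

Fix $\gamma>0$. Choose a $k\times k$ matrix $A$ with $\lambda_1(A)\ge1$ and $I(A)\le c_*+\gamma$. Let $v$ be a unit top eigenvector of $A$, and let $U=\{1,\dots,k\}$. Impose the following conditions on the coordinates of $X_{UU}$:
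$$\frac{X_e}{\sqrt NA_e}\in(1+2\gamma,\,1+2\gamma+\gamma']\quad\text{if }A_e\ne0,\qquad|X_e|\le\gamma'\sqrt N\quad\text{if }A_e=0.$$
For small fixed $\gamma'>0$, they imply $v^*W_{UU}v\ge1+\gamma$. By (2), they hold with probability
$$\exp\big(-((1+2\gamma)^\alpha I(A)+o(1))N^{\alpha/2}\big).$$

By (4), we can fix $z=E+i\eta$ with $E>2$, $\eta>0$ and $E-\operatorname{Re}m(z)<1+\gamma$. Let $G'$ be the resolvent of $W_{U^cU^c}$, and put $x=W_{U^cU}v$. Both are independent of $X_{UU}$. By (5) and the semicircle law,
$$x^*\operatorname{Re}G'(z)\,x\to\operatorname{Re}m(z)\quad\text{in probability}.$$
If the imposed conditions hold and $\lambda_1(W)<E$, positivity of the Schur complement gives
$$0<E-v^*W_{UU}v-x^*G'(E)x\le E-1-\gamma-x^*\operatorname{Re}G'(z)\,x.$$
The right side converges in probability to a negative number. Hence, given the conditions, $\lambda_1(W)\ge E>2+\delta^2$ with probability tending to one. Letting $\gamma\downarrow0$ proves (33).

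**The constant for $\alpha\le1$.** We have
$$\lambda_1(A)\le\sum_{e\text{ off-diagonal}}|A_e|+\sum_i(A_{ii})_+.$$
Subadditivity of $s\mapsto s^\alpha$ gives $c_*\ge\min(a_+,a_-,a'_+)$. A matrix with a single nonzero coordinate attains this value. ∎

## References

- **[A]** F. Augeri, Large deviations principle for the largest eigenvalue of Wigner matrices without Gaussian tails, *Electron. J. Probab.* 21 (2016).
- **[AGH]** F. Augeri, A. Guionnet, J. Husson, Large deviations for the largest eigenvalue of sub-Gaussian matrices, *Comm. Math. Phys.* 383 (2021).
- **[BBBK]** J. Baslingker, R. Basu, S. Bhattacharjee, M. Krishnapur, Optimal tail estimates in β-ensembles and applications to last passage percolation, preprint (2024).
- **[BC]** C. Bordenave, P. Caputo, A large deviation principle for Wigner matrices without Gaussian tails, *Ann. Probab.* 42 (2014).
- **[BCEHK]** Z. Bao, G. Cipolloni, L. Erdős, J. Henheik, O. Kolupaiev, Law of fractional logarithm for random matrices, arXiv:2503.18922.
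- **[BK]** F. Benaych-Georges, A. Knowles, Lectures on the local semicircle law for Wigner matrices, arXiv:1601.04055.
- **[BLM]** S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
- **[BS]** Z. Bai, J. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
- **[BSS]** J. Batson, D. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, *SIAM J. Comput.* 41 (2012).
- **[BvH]** A. Bandeira, R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, *Ann. Probab.* 44 (2016).
- **[CDG]** N. Cook, R. Ducatez, A. Guionnet, Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices, arXiv:2302.14823.
- **[DGH]** P. Dyszewski, N. Gantert, T. Höfelsauer, The maximum of a branching random walk with stretched exponential tails, arXiv:2004.03871.
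- **[EX]** L. Erdős, Y. Xu, Small deviation estimates for the largest eigenvalue of Wigner matrices, *Bernoulli* 29 (2023), 1063–1079.
- **[EYY]** L. Erdős, H.-T. Yau, J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, *Adv. Math.* 229 (2012).
- **[FS]** O. Feldheim, S. Sodin, A universality result for the smallest eigenvalues of certain sample covariance matrices, *Geom. Funct. Anal.* 20 (2010).
- **[GH]** A. Guionnet, J. Husson, Large deviations for the largest eigenvalue of Rademacher matrices, *Ann. Probab.* 48 (2020).
- **[LR]** M. Ledoux, B. Rider, Small deviations for beta ensembles, *Electron. J. Probab.* 15 (2010).
- **[LT]** M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
- **[PZ]** E. Paquette, O. Zeitouni, Extremal eigenvalue correlations in the GUE minor process and a law of fractional logarithm, *Ann. Probab.* 45 (2017).
- **[RV]** M. Rudelson, R. Vershynin, Hanson–Wright inequality and sub-Gaussian concentration, *Electron. Commun. Probab.* 18 (2013).
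- **[SV]** N. Srivastava, R. Vershynin, Covariance estimation for distributions with 2+ε moments, *Ann. Probab.* 41 (2013).
- **[vSW]** P. von Soosten, S. Warzel, Random characteristics for Wigner matrices, *Electron. Commun. Probab.* 24 (2019).
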